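\documentclass[12pt,letterpaper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defnot}[thm]{Definitions and Notation}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\renewcommand{\labelenumi}{\textup{(\thethm.\arabic{enumi})}}

\newcommand{\sO}{\mathscr{O}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\Om}{\underline{\Omega}}
\DeclareMathOperator{\exc}{Exc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Adjoint rings and Kov\'acs' vanishing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
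\subjclass[2020]{14F17, 14J17}

\begin{abstract}
  We give a short proof of Kov\'acs' vanishing theorem for resolutions of log
  canonical pairs. It rests on Kawamata--Viehweg vanishing and on the finite
  generation of one adjoint ring, both on smooth varieties. It uses neither Du~Bois
  theory, nor dlt models, nor weak factorization.
\end{abstract}

\maketitle

\section{Introduction}

On a resolution of a klt singularity the structure sheaf has no higher direct images
\cite{Elk81}, \cite[\S1-3]{KMM87}. For log canonical singularities this fails,
already for the cone over an elliptic curve. Kov\'acs found that vanishing is
restored if the structure sheaf is replaced by the ideal of the divisors of
discrepancy $-1$. The goal of this article is a simpler proof of his theorem.

\begin{thm}\label{thm:main}
  Let $(X,\Delta)$ be a log canonical pair and $\pi\colon Y\to X$ a log resolution.
  Let $E=\bigl(\pi^{-1}_*\lfloor\Delta\rfloor+\exc_{\rm nklt}(\pi)\bigr)_{\rm red}$
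  be the sum of the prime divisors on $Y$ of discrepancy $-1$. Then
  \[
    R^i\pi_*\sO_Y(-E)=0\quad\text{for } i>0.
  \]
\end{thm}

This is \cite[Theorem~1.2]{Kov11}, where $X$ is also assumed to be $\bQ$-factorial.
The original proof combines the theory of DB pairs, the Du~Bois property of log
canonical centers \cite{KK10}, minimal dlt models, the rationality of dlt pairs, and
weak factorization. Fujino \cite{Fuj12} stated the theorem in the above form and
removed the Du~Bois theory. He takes a dlt model and a Szab\'o resolution of it, and
uses Reid--Fukuda vanishing, duality on the reduced boundary, the rationality of dlt
singularities, and Nadel vanishing on the dlt model. He then returns to the given
resolution by weak factorization. Chou \cite[\S4]{Cho14} shortened this argument,
keeping the dlt model and the Szab\'o resolution. Ajit and Bhutani \cite{AB26} follow
the same plan for excellent threefolds.

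The proofs of Fujino and Chou are the closest to ours. We simplify them in two ways.

First, we do not pass to a dlt model. Kawamata--Viehweg vanishing applies on $Y$ to
$A-E$ for a certain effective exceptional divisor $A$, so the task is to remove $A$.
We contract it by the linear system $|H+kA|$, where $H$ is very ample and $k$ is
large. Nothing has to be known about the singularities of the image, not even
normality.

Second, we do not prove that $R^i\pi_*\sO_Y(-E)$ is independent of the resolution. It
is enough that it is a direct summand of the corresponding sheaf for any higher
resolution, and this follows from two inequalities of divisors.

One deep ingredient remains, the finite generation of an adjoint ring with ample
boundary part on a smooth variety. It is part of the theorem of \cite{BCHM10} from
which dlt models are constructed, so the earlier proofs rest on at least as much. It
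also has a direct proof from Kawamata--Viehweg vanishing, due to Cascini and Lazi\'c
\cite{CL12} and carried out in the relative setting in \cite{LM22}. Thus
Theorem~\ref{thm:main} does not depend on the minimal model program.

The paper is organized as follows. Section~\ref{sec:tools} states the results that we
quote. Section~\ref{sec:pairs} contains the two steps just described. In
Section~\ref{sec:vanishing} we reprove a known splitting criterion and deduce
Theorem~\ref{thm:main}. We end with a remark on the vanishing theorem for DB pairs
from which it was first derived.

\begin{defnot}
  We work over $\mathbb C$, and varieties are irreducible. A \emph{pair}
  $(X,\Delta)$ consists of a normal variety and an effective $\bQ$-divisor such that
  $K_X+\Delta$ is $\bQ$-Cartier. For discrepancies and log canonical pairs see
  \cite{KM98}. An \emph{snc divisor} is a reduced divisor with simple normal
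  crossings on a smooth variety. Its \emph{strata} are the irreducible components of
  the intersections of one or more of its components. A \emph{log resolution} of
  $(X,\Delta)$ is a proper birational morphism $\pi\colon Y\to X$, not necessarily
  projective, such that $Y$ is smooth and $\exc(\pi)\cup\supp\pi^{-1}_*\Delta$ is an
  snc divisor. We write $H^i(Y,L)$ for $H^i(Y,\sO_Y(L))$, and $|L|$ for the set of
  effective divisors linearly equivalent to $L$.
\end{defnot}

\section{Vanishing, resolution, and finite generation}\label{sec:tools}

\begin{thm}[Kawamata--Viehweg, {\cite[1-2-3]{KMM87}}]\label{thm:kv}
  Let $q\colon W\to Z$ be a proper morphism from a smooth variety, birational onto
  its image. Let $F$ be a $\bQ$-divisor on $W$ with snc support and coefficients in
  $[0,1)$, and $L$ a divisor such that $L-(K_W+F)$ is numerically trivial over $Z$.
  Then $R^iq_*\sO_W(L)=0$ for $i>0$.
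\end{thm}

\begin{thm}[Hironaka, {\cite[3.26, 3.35]{Kol07}}]\label{thm:hironaka}
  Let $D$ be an snc divisor on a smooth variety $Y$, and $\mathfrak b\subseteq\sO_Y$
  an ideal whose zero set lies in $D$. Then there is a projective birational morphism
  $p\colon W\to Y$, which is an isomorphism outside that zero set, such that $W$ is
  smooth, $\mathfrak b\cdot\sO_W$ is invertible, and $p^{-1}(D)_{\rm red}$ is an snc
  divisor.
\end{thm}

\begin{thm}[{\cite[Theorem~1.2(3)]{BCHM10}}]\label{thm:fg}
  Let $Y$ be a smooth variety, projective and birational over a normal affine variety
  $X$. Let $B$ be a $\bQ$-divisor on $Y$ with snc support and coefficients in
  $[0,1)$, let $\Theta$ be an ample $\bQ$-divisor, and let $L$ be a divisor with
  $L\sim_\bQ k(K_Y+B+\Theta)$ for some integer $k>0$. Then for some integer $r>0$ the
  $\sO(X)$-algebra $\bigoplus_{m\geq0}H^0(Y,mrL)$ is generated in degree one.
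\end{thm}

This is the usual finite generation statement after passing to a Veronese subalgebra.
For the proof without the minimal model program see \cite[Theorem~A]{CL12} and its
relative version \cite[Theorem~B]{LM22}.

We also use Grothendieck duality \cite{Har66}. For a variety $Z$ the functor
$\bD=R\mathscr{H}\!om(-,\omega_Z^\bullet)$ is an anti-equivalence of
$D^b_{\rm coh}(Z)$ with itself. If $q\colon W\to Z$ is proper, $W$ is smooth of
dimension $n$, and $E$ is a divisor on $W$, then
$\bD\bigl(Rq_*\sO_W(-E)\bigr)\simeq Rq_*\omega_W(E)[n]$.

\section{Pairs and their log resolutions}\label{sec:pairs}

\subsection{Basic definitions}

Throughout this section $(X,\Delta)$ is a log canonical pair and $\pi\colon Y\to X$
is a log resolution.

\begin{notation}
  Define $\Delta_Y$ by $K_Y+\Delta_Y=\pi^*(K_X+\Delta)$ and $\pi_*\Delta_Y=\Delta$.
  Its coefficients are at most $1$. Write
  \[
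    \Delta_Y=E_Y-A_Y+F_Y,
  \]
  where $F_Y$ is the fractional part and $E_Y$, $A_Y$ are effective integral divisors
  without common components. Then $E_Y$ is the divisor $E$ of
  Theorem~\ref{thm:main}, it has no component in common with $F_Y$, and $A_Y$ is
  $\pi$-exceptional because $\Delta\geq0$. We have
  \begin{equation}\label{eq:adjoint}
    A_Y-E_Y=K_Y+F_Y-\pi^*(K_X+\Delta).
  \end{equation}
  A \emph{higher resolution} is a proper birational morphism $p\colon W\to Y$ such
  that $\pi\circ p$ is again a log resolution of $(X,\Delta)$. We use the same
  notation on $W$.
\end{notation}

\subsection{Passing to a higher resolution}

\begin{lem}\label{lem:summand}
  Let $p\colon W\to Y$ be a higher resolution. Then
  \begin{enumerate}
  \item\label{it:disjoint} no component of $E_W$ lies in $p^{-1}(\supp A_Y)$, and
  \item\label{it:summand} $\sO_Y(-E_Y)$ is a direct summand of $Rp_*\sO_W(-E_W)$.
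  \end{enumerate}
  In particular, Theorem~\ref{thm:main} for $\pi\circ p$ implies
  Theorem~\ref{thm:main} for $\pi$.
\end{lem}

\begin{proof}
  We start with a standard comparison of discrepancies, cf.\ \cite[\S4]{AB26}. Let
  $D$ be the snc divisor $\exc(\pi)\cup\supp\pi^{-1}_*\Delta$, and let
  $K_{W/Y}=K_W-p^*K_Y$, an effective $p$-exceptional divisor. The pair $(Y,D)$ is log
  canonical \cite[2.31]{KM98}, so $\Gamma=p^*D-K_{W/Y}$ has coefficients at most $1$.
  Now
  \[
    \Delta_W=\Gamma-p^*(D-\Delta_Y)\quad\text{and}\quad
    p^*E_Y-K_{W/Y}=\Gamma-p^*(D-E_Y).
  \]
  The divisors $D-\Delta_Y$ and $D-E_Y$ are effective and have the same support,
  which contains $\supp A_Y$. This gives (\ref{lem:summand}.\ref{it:disjoint}). It
  also shows that the integral divisor $p^*E_Y-K_{W/Y}$ has coefficient $1$ along the
  components of $E_W$ and coefficients at most $0$ elsewhere. Hence
  \[
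    -p^*E_Y\ \leq\ -E_W\ \leq\ K_{W/Y}-p^*E_Y.
  \]
  These inequalities give morphisms
  \[
    \sO_Y(-E_Y)\to Rp_*\sO_W(-E_W)\to Rp_*\sO_W(K_{W/Y}-p^*E_Y).
  \]
  The last object is a sheaf by Theorem~\ref{thm:kv}. This sheaf is $\sO_Y(-E_Y)$,
  since $K_{W/Y}$ is effective and exceptional, and the composition is the identity.
  This proves (\ref{lem:summand}.\ref{it:summand}). For the last assertion apply
  $R\pi_*$.
\end{proof}

\subsection{Contracting the divisor $A$}

Obtaining a contraction from a finitely generated section ring is a standard device,
see for instance \cite{CL13}. Here we choose the ring so that the base locus is known
exactly.

\begin{prop}\label{prop:contraction}
  Assume that $X$ is affine, $K_X+\Delta\sim_\bQ0$, and $\pi$ is projective. Then
  there are a higher resolution $p\colon W\to Y$ and a proper birational morphism
  $q\colon W\to Z$ of varieties over $X$ such that
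  \begin{enumerate}
  \item\label{it:strata} $q$ maps every stratum of $E_W$ birationally onto its image,
    and
  \item\label{it:contracted} $q_*\sO_W=q_*\sO_W(A_W)$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Let $H$ be a divisor on $Y$ that is very ample over $X$. As $\pi$ is birational and
  $X$ is affine, $\pi_*\sO_Y(-H)$ has a nonzero section, so there is some
  $H'\in|-H|$. Choose a positive integer $k$ larger than all coefficients of $H'$,
  and put
  \[
    L=H+kA_Y.
  \]
  By \eqref{eq:adjoint} we have $L\sim_\bQ k(K_Y+B+\Theta)$, where
  \[
    B=(1-\varepsilon)E_Y+F_Y\quad\text{and}\quad\Theta=\tfrac1kH+\varepsilon E_Y.
  \]
  For small rational $\varepsilon>0$, Theorem~\ref{thm:fg} applies. After multiplying
  $H$, $H'$ and $k$ by $r$, we may assume that $\bigoplus_mH^0(Y,mL)$ is generated in
  degree one.

  We claim that the base locus of $|L|$ is exactly $\supp A_Y$. It is contained in
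  $\supp A_Y$ because $|H|$ is free. Conversely, $A_Y$ is exceptional, so
  $H^0(Y,kA_Y)=H^0(Y,\sO_Y)$; that is, every member of $|kA_Y|$ is $\geq kA_Y$. If
  $G\in|L|$, then $G+H'\in|kA_Y|$, and therefore $G\geq kA_Y-H'$. By the choice of
  $k$, the divisor $G$ contains every component of $A_Y$. This proves the claim.

  Apply Theorem~\ref{thm:hironaka} to the base ideal $\mathfrak b$ of $|L|$ and the
  divisor $\exc(\pi)\cup\supp\pi^{-1}_*\Delta$. We obtain a higher resolution
  $p\colon W\to Y$ with $\mathfrak b\cdot\sO_W=\sO_W(-N)$, where
  $\supp N=p^{-1}(\supp A_Y)$. It identifies $U=W\setminus\supp N$ with
  $Y\setminus\supp A_Y$. Put $M=p^*L-N$. Generators $s_0,\dots,s_l$ of the
  $\sO(X)$-module $H^0(Y,L)$ generate $\sO_W(M)$, so they define a proper morphism
  \[
    q\colon W\to Z:=q(W)\subseteq X\times\bP^l
    \quad\text{with}\quad q^*\sO_Z(1)\simeq\sO_W(M).
  \]

  Since $|L|\supseteq|H|+kA_Y$, the restriction $q|_U$ is an immersion. In particular
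  $q$ is birational. By (\ref{lem:summand}.\ref{it:disjoint}), $E_W$ and $N$ have no
  common component. As $E_W+N$ has snc support, every stratum of $E_W$ meets $U$.
  This proves (\ref{prop:contraction}.\ref{it:strata}).

  The module $H^0(W,mM+mN)=H^0(Y,mL)$ is spanned by the monomials of degree $m$ in
  the $s_j$, and these vanish along $mN$. So it equals $H^0(W,mM)$. Since $A_W$ is
  zero on $U$, we have $0\leq A_W\leq mN$ for $m\gg0$, and hence
  \[
    H^0(W,mM)=H^0(W,mM+A_W)\quad\text{for } m\gg0.
  \]
  For $m\gg0$ the sheaf $q_*\sO_W(A_W)\otimes\sO_Z(m)$ is globally generated, and we
  have just seen that all its global sections lie in the subsheaf
  $q_*\sO_W\otimes\sO_Z(m)$. This proves
  (\ref{prop:contraction}.\ref{it:contracted}).
\end{proof}

\section{Vanishing theorems}\label{sec:vanishing}

The following lemma is not new. It is a logarithmic form of Kov\'acs' splitting
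criterion \cite{Kov00}, and this use of duality goes back to Elkik and Fujita
\cite{Elk81}, \cite[\S1-3]{KMM87}. Versions of the argument are applied to dlt pairs
in \cite{Fuj12} and \cite[Theorem~4.1]{Cho14}.

\begin{lem}\label{lem:split}
  Let $q\colon W\to Z$ be a proper birational morphism of varieties with $W$ smooth,
  and let $E$ be an snc divisor on $W$ all of whose strata are mapped birationally
  onto their images. If the natural morphism $q_*\sO_W(-E)\to Rq_*\sO_W(-E)$ has a
  left inverse, then it is a quasi-isomorphism.
\end{lem}

\begin{proof}
  First, $R^iq_*\omega_W(E)=0$ for $i>0$. For $E=0$ this is Theorem~\ref{thm:kv}. In
  general it follows by induction on $n=\dim W$ and on the number of components of
  $E$ from the sequence
  \[
    0\to\omega_W(E-S)\to\omega_W(E)\to\omega_S\bigl((E-S)|_S\bigr)\to0,
  \]
  where $S$ is a component of $E$.

  By assumption $Rq_*\sO_W(-E)\simeq q_*\sO_W(-E)\oplus\mathsf Q$, and $\mathsf Q$ is
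  zero at the generic point of $Z$. By duality, $\bD(\mathsf Q)[-n]$ is a direct
  summand of $Rq_*\omega_W(E)\simeq q_*\omega_W(E)$, which is a torsion-free sheaf.
  Being generically zero, this summand is zero. Hence $\mathsf Q\simeq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The question is local on $X$, so let $X$ be affine with $K_X+\Delta\sim_\bQ0$. By
  Chow's lemma and resolution of singularities, $Y$ has a higher resolution that is
  projective over $X$. By Lemma~\ref{lem:summand} we may thus assume that $\pi$ is
  projective. Take $p\colon W\to Y$ and $q\colon W\to Z$ as in
  Proposition~\ref{prop:contraction}. By Lemma~\ref{lem:summand} again, it suffices
  to show that $H^i(W,-E_W)=0$ for $i>0$.

  As $A_W$ and $E_W$ have no common component, $\sO_W(-E_W)$ is the intersection of
  $\sO_W$ and $\sO_W(A_W-E_W)$ inside $\sO_W(A_W)$. Hence
  (\ref{prop:contraction}.\ref{it:contracted}) gives
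  $q_*\sO_W(-E_W)=q_*\sO_W(A_W-E_W)$. By \eqref{eq:adjoint} and Theorem~\ref{thm:kv}
  applied to $q$, the composition
  \[
    q_*\sO_W(-E_W)\to Rq_*\sO_W(-E_W)\to Rq_*\sO_W(A_W-E_W)
  \]
  is therefore a quasi-isomorphism. By Lemma~\ref{lem:split} and
  (\ref{prop:contraction}.\ref{it:strata}) so is the first arrow, and then so is the
  second. Taking hypercohomology on $Z$, we get
  \[
    H^i(W,-E_W)\simeq H^i(W,A_W-E_W).
  \]
  The right-hand side vanishes for $i>0$ by \eqref{eq:adjoint} and
  Theorem~\ref{thm:kv} applied to $\pi\circ p$.
\end{proof}

\begin{rem}
  In \cite{Kov11}, Theorem~\ref{thm:main} is derived from a vanishing theorem for DB
  pairs, \cite[Theorem~6.1]{Kov11}, which we did not use. The range of that theorem,
  as stated in the arXiv version, needs a correction. Let $(X,\Sigma)$ be a DB pair
  and $\pi\colon\widetilde X\to X$ a proper birational morphism. Put
  $\widetilde\Sigma=\exc(\pi)\cup\pi^{-1}\Sigma$ and
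  $\Upsilon=\overline{\pi(\exc(\pi))\setminus\Sigma}$. Excision for the Du~Bois
  complex \cite[4.11]{DB81} gives
  $R\pi_*\Om^0_{\widetilde X,\widetilde\Sigma}\simeq\Om^0_{X,\Sigma\cup\Upsilon}$ and
  $\Om^0_{\Sigma\cup\Upsilon,\Sigma}\simeq\Om^0_{\Upsilon,\Upsilon\cap\Sigma}$. So
  the exact triangle of the triple $\Sigma\subseteq\Sigma\cup\Upsilon\subseteq X$
  reads
  \[
    R\pi_*\Om^0_{\widetilde X,\widetilde\Sigma}\longrightarrow\sI_{\Sigma\subseteq X}
    \longrightarrow\Om^0_{\Upsilon,\Upsilon\cap\Sigma}\xrightarrow{\ +1\ };
  \]
  compare the later treatment in \cite{Kov14}. Suppose that
  $h^i(\Om^0_{\Upsilon,\Upsilon\cap\Sigma})=0$ for $i\geq s$, where $s>0$. The
  triangle shows that $R^i\pi_*\Om^0_{\widetilde X,\widetilde\Sigma}=0$ for $i>s$. If
  $\Upsilon=\emptyset$, which is the case used for \cite[Theorem~1.2]{Kov11}, it
  gives vanishing for all $i>0$.

  Vanishing for $i=s$ is also asserted there, but it can fail. Let $X=\mathbb A^3$
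  and $\Sigma=\emptyset$, let $C\subset X$ be a cuspidal curve, and let $\pi$ be a
  log resolution of the ideal of $C$ that is an isomorphism outside $C$. Then
  $\Upsilon=C$ and one may take $s=1$. The snc divisor $\widetilde\Sigma$ is
  seminormal, so $\widetilde\Sigma\to C$ factors through the seminormalization of
  $C$. Hence
  \[
    R^1\pi_*\Om^0_{\widetilde X,\widetilde\Sigma}\simeq
    R^1\pi_*\sO_{\widetilde X}(-\widetilde\Sigma)\simeq
    \pi_*\sO_{\widetilde\Sigma}/\sO_C\neq0.
  \]
\end{rem}

\end{document}
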